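\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\He}{\mathit{He}}

\begin{document}
\title{Explicit solutions to a fragmentation equation with constant growth: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Banasiak, Poka and Shindin on the explicit solution of a fragmentation equation with constant growth and zero inflow, and we show that the part of the solution governed by the boundary is a finite sum of derivatives of Gaussians.
\end{abstract}

\section{Introduction}

Polymers, droplets and aggregates of cells often grow and break up at the same time. The density $u(x,t)$ of such clusters with respect to their size $x>0$ is commonly described by
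\begin{equation}\label{gf}
u_t+(r(x)u)_x=-a(x)u+\int_x^\infty a(y)b(x,y)u(y,t)\,dy,\qquad u(x,0)=u_0(x),
\end{equation}
where $r$ is the speed of growth, $a$ is the rate of breakage and $b$ gives the sizes of the fragments, see \cite{BLL}. When the characteristics enter the domain through $x=0$, one adds the condition $r(x)u(x,t)\to0$ as $x\to0^+$.

For power-law coefficients and no transport, closed formulae go back to Ziff and McGrady, \cite{ZM,MZ}, and models with loss of mass were solved in \cite{HEL}. Banasiak, Poka and Shindin, \cite{BPS}, brought the cases of linear and constant transport to a single model equation, and they later applied their method to renewal boundary conditions, \cite{BPS2}. The hardest case in \cite{BPS} is constant growth, where the initial datum must be continued to negative sizes in such a way that the boundary condition holds. The theorem of that paper, \cite[Theorem B.3]{BPS}, states that the continuation is unique, lies in a weighted $L^1$ space and can be written in terms of the zeros of a Hermite polynomial. (We use the numbering of the arXiv version.)

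The proof in \cite{BPS} leads to an inhomogeneous differential equation for an antiderivative of the continuation. This equation is reduced to constant coefficients by a computation with double sums and solved by evaluating Wronskians and Vandermonde determinants. The growth of the $m$th derivative of the solution is then estimated by the rules of Leibniz and l'H\^opital.

Our proof needs none of these three steps. The antiderivative of the \emph{whole} continued datum satisfies a \emph{homogeneous} equation, and Rodrigues' formula shows that $m$ shifted Gaussians form a basis of its solutions. The formula of \cite{BPS} then follows from Lagrange interpolation. No estimate is required, because the continuation visibly has Gaussian decay.

The ingredients have precedents. The continuation, the model equation and the Cauchy problem \eqref{cauchy} below come from \cite{BPS}. For binary fragmentation ($m=2$), Engler, Pr\"uss and Webb, \cite[Section 1]{EPW}, removed the integral term by integrating twice from infinity, and we use the same device for every $m$. The link between our differential equation and Hermite polynomials is classical. Up to the substitution $\xi\mapsto i\xi$, it was found by Klamkin, whom we cite after Chatterjea, \cite{Ch}, and Chatterjea showed it to be equivalent to an operational formula of Burchnall, \cite{Bu}. We do not use these results in the proofs.

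\section{Preliminaries}

\subsection{Fragmentation with constant growth}

The constant growth case of \cite{BPS} corresponds to
\[
r(x)=kx^{1-\alpha},\qquad a(x)=ax^\alpha,\qquad b(x,y)=(\alpha+1)x^{\alpha-1}y^{-\alpha},
\]
with $k,a>0$ and $0<\alpha\le1$. In the variables $z=ax^\alpha$ and $v=z^{(1-\alpha)/\alpha}u$, the problem reads
\begin{equation}\label{v}
v_t+\beta v_z=-zv+m\int_z^\infty v(s,t)\,ds,\qquad v(0,t)=0,\qquad v(z,0)=v_0(z),
\end{equation}
where $\beta=ak\alpha$ and $m=1+1/\alpha$. As in the theorem of \cite{BPS}, we allow any $\beta>0$ and any positive integer $m$.

We extend $v_0$ by zero to $\R_-$ and put
\begin{equation}\label{change}
\xi=z-\beta t,\qquad w(\xi,t)=e^{\beta t^2/2+\xi t}\,v(\xi+\beta t,t).
\end{equation}
Following \cite{BPS}, we consider the transformed equation on the whole line,
\begin{equation}\label{model}
w_t(\xi,t)=m\int_\xi^\infty e^{-t(\eta-\xi)}w(\eta,t)\,d\eta,\qquad w(\cdot,0)=\phi:=v_0+\psi .
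\end{equation}
Here $\psi$ vanishes on $\R_+$, and on $\R_-$ it has to be chosen so that
\begin{equation}\label{bc}
w(\xi,-\xi/\beta)=0\qquad\text{for a.e. }\xi<0 .
\end{equation}
We fix $\rho>0$ and write
\[
X^{+\rho}=L^1(\R,e^{\rho\xi}d\xi),\qquad \J f(\xi)=\int_\xi^\infty f(\eta)\,d\eta,\qquad D=\frac{d}{d\xi}.
\]

\subsection{Hermite polynomials}

The Hermite polynomials $\He_k$ are defined by
\begin{equation}\label{gen}
G_\lambda(\xi):=e^{\lambda\xi-\xi^2/2}=\sum_{k\ge0}\He_k(\lambda)\frac{\xi^k}{k!}.
\end{equation}
Thus $\He_k$ is monic of degree $k$. The zeros $\lambda_1,\dots,\lambda_m$ of $\He_m$ are real and simple, \cite[Theorem 3.3.1]{Sz}. Expanding $G_\lambda(\xi+h)=G_\lambda(\xi)G_{\lambda-\xi}(h)$ in powers of $h$ gives Rodrigues' formula in the form
\begin{equation}\label{rod}
D^kG_\lambda(\xi)=\He_k(\lambda-\xi)\,G_\lambda(\xi).
\end{equation}

\section{Model equation}

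For integer $m$, the solution of \eqref{model} found in \cite{BPS} can be checked directly.

\begin{lemma}\label{lm:model}
For each $\phi\in X^{+\rho}$, problem \eqref{model} has exactly one classical solution in $X^{+\rho}$. It exists for all $t\ge0$ and equals $w(\cdot,t)=(I+t\J)^m\phi$.
\end{lemma}

\begin{proof}
Write the equation as $w_t=mE_tw$, so that $E_0=\J$. By Fubini's theorem, $\|E_t\|\le1/\rho$ for $t\geq 0$ and $tE_t\J=\J-E_t$, that is, $E_t(I+t\J)=\J$. Hence
\[
\frac{d}{dt}(I+t\J)^m\phi=m\J(I+t\J)^{m-1}\phi=mE_t(I+t\J)^m\phi .
\]
Uniqueness follows from Gronwall's inequality.
\end{proof}

\paragraph{Remark.} The function $w$ is a polynomial in $t$, so its trace in \eqref{bc} is well defined for a.e.\ $\xi$. Non-integer $m$ and the cases of \cite{BPS} that need no continuation are discussed in Appendix \ref{app}, which is not used in what follows.

\section{Solution of the boundary problem}

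\subsection{The continuation of the initial datum}

We introduce the differential operator
\begin{equation}\label{L}
Lf(\xi):=\bigl[(D-t)^mf\bigr](\xi)\Big|_{t=-\xi}=\sum_{k=0}^m\binom mk\xi^{m-k}f^{(k)}(\xi).
\end{equation}

\begin{lemma}\label{lm:gauss}
The functions $G_{\lambda_1},\dots,G_{\lambda_m}$ form a basis of the solutions of $Lf=0$ on any interval.
\end{lemma}

\begin{proof}
Since $(D-t)^m=e^{t\xi}D^me^{-t\xi}$ and $e^{-t\xi}G_\lambda=G_{\lambda-t}$, formula \eqref{rod} yields
\begin{equation}\label{key}
(D-t)^mG_\lambda(\xi)=\He_m(\lambda-t-\xi)\,G_\lambda(\xi).
\end{equation}
At $t=-\xi$ this becomes $LG_\lambda=\He_m(\lambda)G_\lambda$, so $LG_{\lambda_i}=0$. These $m$ solutions are independent because the $\lambda_i$ are distinct, and $L$ has order $m$ and leading coefficient $1$.
\end{proof}

To state the theorem, we let
\[
F(\xi,t)=(I+t\J)^mv_0(\xi)=\sum_{j=1}^m\binom mj\frac{t^j}{(j-1)!}\int_0^\infty(\eta-\xi)^{j-1}v_0(\eta)\,d\eta,\qquad \xi<0,
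\]
which is a polynomial in $\xi$ and $t$, and $g(\zeta)=-\beta^{m/2}F(\beta^{1/2}\zeta,-\beta^{-1/2}\zeta)$.

\begin{theorem}\label{main}
Let $m\in\mathbb N$ and $\beta,\rho>0$, and let $v_0\in X^{+\rho}$ vanish on $\R_-$. There is exactly one $\psi\in L^1_{\rm loc}(\R)$, vanishing on $\R_+$, such that $w=(I+t\J)^m[v_0+\psi]$ satisfies \eqref{bc}. For $\xi<0$ it is given by
\begin{equation}\label{psi}
\psi(\xi)=\frac{d^m}{d\xi^m}\Bigl(e^{-\xi^2/(2\beta)}\,y\bigl(\xi/\sqrt\beta\bigr)\Bigr),\qquad
y(\zeta)=\int_0^\zeta\sum_{i=1}^m\frac{e^{\lambda_i(\zeta-\sigma)}}{\He_m'(\lambda_i)}\,e^{\sigma^2/2}g(\sigma)\,d\sigma .
\end{equation}
Moreover, there are constants $c_1,\dots,c_m$ such that
\begin{equation}\label{sum}
\psi(\xi)=\sum_{i=1}^m c_i\,\He_m(\lambda_i-\zeta)\,e^{\lambda_i\zeta-\zeta^2/2},\qquad \zeta=\xi/\sqrt\beta<0 .
\end{equation}
In particular, $\psi\in X^{+\rho}$.
\end{theorem}

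\begin{proof}
The change of variables $\zeta=\xi/\sqrt\beta$, $\tau=\sqrt\beta\,t$ preserves $t\J$ and turns the line in \eqref{bc} into $\tau=-\zeta$. The factor $\beta^{m/2}$ in $g$ cancels the one in $d^m/d\xi^m=\beta^{-m/2}d^m/d\zeta^m$. Hence we may assume that $\beta=1$.

\smallskip\noindent
(a) Put $P=(-\J)^mv_0$ and $Z=(-\J)^m\psi$. Since $D(-\J)=I$, the binomial theorem gives
\begin{equation}\label{wU}
w=(D-t)^m(P+Z),\qquad F=(D-t)^mP .
\end{equation}
Thus, on $\R_-$, we have $LP=-g$, and \eqref{bc} says that $L(P+Z)=0$. The function $Z$ is the $m$-fold antiderivative of $\psi$ with zero Cauchy data at the origin. Therefore $\psi$ satisfies \eqref{bc} if and only if $\psi=Z^{(m)}$, where
\begin{equation}\label{cauchy}
LZ=g\quad\text{on }\R_-,\qquad Z(0)=Z'(0)=\dots=Z^{(m-1)}(0)=0 .
\end{equation}
If this equation holds a.e., then it expresses $Z^{(m)}$ through continuous functions, so it holds classically. A linear Cauchy problem has exactly one solution, and hence $\psi$ exists and is unique.

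\smallskip\noindent
(b) As $L(P+Z)=0$, Lemma \ref{lm:gauss} gives
\begin{equation}\label{U}
P+Z=\sum_{i=1}^mc_iG_{\lambda_i}\qquad\text{on }(-\infty,0].
\end{equation}
We differentiate $m$ times. Since $P^{(m)}=v_0=0$ on $\R_-$, formula \eqref{rod} yields \eqref{sum}, and so $\psi\in X^{+\rho}$.

\smallskip\noindent
(c) The kernel
\[
K(\xi,\sigma)=\sum_{i=1}^m\frac{1}{\He_m'(\lambda_i)}\,\frac{G_{\lambda_i}(\xi)}{G_{\lambda_i}(\sigma)}
\]
satisfies $LK(\cdot,\sigma)=0$. For $0\le k\le m-1$, formula \eqref{rod} gives
\[
\partial_\xi^kK(\xi,\sigma)\Big|_{\xi=\sigma}=\sum_{i=1}^m\frac{\He_k(\lambda_i-\sigma)}{\He_m'(\lambda_i)}=\delta_{k,m-1}.
\]
Indeed, by Lagrange interpolation at $\lambda_1,\dots,\lambda_m$, the sum is the coefficient of $\lambda^{m-1}$ in $\He_k(\lambda-\sigma)$, which is monic of degree $k$. Differentiating under the integral sign, we conclude that
\[
Z(\xi)=\int_0^\xi K(\xi,\sigma)g(\sigma)\,d\sigma=e^{-\xi^2/2}y(\xi)
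\]
solves \eqref{cauchy}. This proves \eqref{psi}.
\end{proof}

Theorem \ref{main} contains \cite[Theorem B.3]{BPS}. Uniqueness holds here in the larger class $L^1_{\rm loc}$, and the bound $\psi=\mathcal O(|\xi|^{3m-2})$ obtained there is improved to Gaussian decay.

\paragraph{Remark.} In the arXiv version of \cite{BPS}, formula \eqref{psi} carries an extra factor $(-1)^m$. This is a misprint, since the function $Z$ used in that proof also satisfies $Z^{(m)}=\psi$. As a check, let $m=\beta=1$ and $M=\int_0^\infty v_0$. Then \eqref{bc} reads $\psi(\xi)=\xi\bigl(M+\int_\xi^0\psi\bigr)$, and its solution $M\xi e^{-\xi^2/2}$ agrees with \eqref{psi}. Likewise, the second form of the formula printed there should read $\beta^{-m/2}\frac{d^m}{d\zeta^m}\bigl(e^{-\zeta^2/2}y(\zeta)\bigr)$ at $\zeta=\xi/\sqrt\beta$.

\subsection{Explicit solutions}

The proof of the theorem is complete, but a little more work gives the constants $c_i$ and removes the integral in \eqref{psi} altogether.

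\begin{corollary}\label{cor}
The constants in \eqref{sum} are
\begin{equation}\label{ci}
c_i=-\frac{1}{m\He_{m-1}(\lambda_i)^2}\int_0^\infty \He_{m-1}(\lambda_i-s)\,v_0(\sqrt\beta\,s)\,ds .
\end{equation}
In the region $0<z<\beta t$, the corresponding solution of \eqref{v} is
\begin{equation}\label{vsol}
v(z,t)=\sum_{i=1}^m c_i\,e^{-\lambda_i\sqrt\beta\,t}\,\He_m\Bigl(\lambda_i-\frac z{\sqrt\beta}\Bigr)\,G_{\lambda_i}\Bigl(\frac z{\sqrt\beta}\Bigr).
\end{equation}
\end{corollary}

\begin{proof}
Again let $\beta=1$. By \eqref{wU}, \eqref{U} and \eqref{key}, we have $w=\sum_ic_i\He_m(\lambda_i-z)G_{\lambda_i}(z-t)$ for $\xi=z-t<0$. Then \eqref{change} gives \eqref{vsol}.

Next, differentiating \eqref{U} at the origin, we get
\begin{equation}\label{match}
\sum_{j=1}^mc_j\He_k(\lambda_j)=P^{(k)}(0)=-\int_0^\infty\frac{(-s)^{m-1-k}}{(m-1-k)!}\,v_0(s)\,ds,\qquad 0\le k<m .
\end{equation}
We multiply this by $(m-1)!\,\He_k(\lambda_i)/k!$ and sum over $k$. The Christoffel--Darboux formula, \cite[Theorem 3.2.2]{Sz},
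\[
(m-1)!\sum_{k=0}^{m-1}\frac{\He_k(p)\He_k(q)}{k!}=\frac{\He_m(p)\He_{m-1}(q)-\He_{m-1}(p)\He_m(q)}{p-q},
\]
together with $\He_m'=m\He_{m-1}$, reduces the left-hand side to $m\He_{m-1}(\lambda_i)^2c_i$. On the right-hand side we use
\[
\sum_{k=0}^{m-1}\binom{m-1}{k}\He_k(\lambda_i)(-s)^{m-1-k}=\He_{m-1}(\lambda_i-s),
\]
which follows from \eqref{gen}. This gives \eqref{ci}.
\end{proof}

\paragraph{Example.} Let $r(x)=1$, $a(x)=x$ and $b(x,y)=2/y$. Then $m=2$, $\beta=1$, $v=u$ and the zeros are $\pm1$. With $M_j=\int_0^\infty x^ju_0(x)\,dx$, we obtain for $0<x<t$
\[
u(x,t)=\frac{M_1+M_0}{2}\,(x^2+2x)\,e^{t-x-x^2/2}+\frac{M_1-M_0}{2}\,(x^2-2x)\,e^{-t+x-x^2/2}.
\]
The first term has the profile $(x+x^2/2)e^{-x-x^2/2}$, which was found in \cite{EPW} as the equilibrium of a model of prion proliferation.

\section{Conclusion}

We have seen that, after $m$ integrations from infinity, the zero inflow condition becomes a homogeneous differential equation whose solutions are combinations of Gaussians centred at the zeros of $\He_m$. This yields the uniqueness, the integrability and the explicit form of the continuation constructed in \cite{BPS}. It also shows that, behind the characteristic issuing from the origin, the solution is a sum of $m$ separated modes and depends on $v_0$ only through its moments of orders $0,\dots,m-1$. As in \cite{BPS}, the boundary problem has been solved for integer $m$ only.

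\appendix
\section{The model equation with an arbitrary exponent}\label{app}

The other explicit solutions of \cite{BPS}, for linear and for constant rates, come by changes of variables from the problem
\begin{equation}\label{genmodel}
w_t(\xi,t)=m\int_0^\infty e^{-\epsilon ts}\,w(\xi+\epsilon s,t)\,ds,\qquad w(\cdot,0)=\phi,
\end{equation}
where $m>0$ is real and $\epsilon=\operatorname{sgn}\alpha$. For completeness, we derive its solution. We keep the idea of \cite[Section 3]{BPS} of exponentiating commuting operators, but the Laplace transform replaces the spectral estimates and Dunford integrals. The further moment estimates of \cite[Appendix A]{BPS} are not considered here.

Let $Y=L^1(\R_+,\xi^{\epsilon\sigma}e^{\epsilon\rho\xi}d\xi)$ with $\sigma\ge0$, the functions being extended by zero. For $\epsilon=1$ we also allow $Y=X^{+\rho}$. Put $T=\infty$ if $\epsilon=1$ and $T=\rho$ if $\epsilon=-1$.

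\begin{proposition}
For each $\phi\in Y$, problem \eqref{genmodel} has exactly one classical solution in $Y$ on $[0,T)$, namely
\[
w(\xi,t)=\phi(\xi)+mt\int_0^\infty{}_1F_1(1-\epsilon m;2;-\epsilon ts)\,\phi(\xi+\epsilon s)\,ds,
\]
where ${}_1F_1(a;b;z)=\sum_{n\ge0}\frac{(a)_nz^n}{(b)_nn!}$ is Kummer's function.
\end{proposition}

\begin{proof}
The measures $\mu$ on $[0,\infty)$ with finite norm $\int e^{-\rho s}d|\mu|(s)$ form a commutative Banach algebra under convolution. The shift $f\mapsto f(\cdot+\epsilon s)$ has norm at most $e^{-\rho s}$ in $Y$, so this algebra acts contractively on $Y$ by $\mu f=\int f(\cdot+\epsilon s)\,d\mu(s)$. The measures $e_t=e^{-\epsilon ts}ds$ belong to it and depend continuously on $t\in[0,T)$. Since \eqref{genmodel} reads $w_t=me_tw$, it is solved by $w=\mu_t\phi$, where $\mu_t=\exp\bigl(m\int_0^te_\tau\,d\tau\bigr)$. Gronwall's inequality gives uniqueness.

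For $\lambda>\max\{t,\rho\}$, the Laplace transform of $\mu_t$ is
\[
\exp\Bigl(m\int_0^t\frac{d\tau}{\lambda+\epsilon\tau}\Bigr)=\Bigl(1+\frac{\epsilon t}{\lambda}\Bigr)^{\epsilon m}=1+\sum_{n\ge1}\binom{\epsilon m}{n}\frac{(\epsilon t)^n}{\lambda^n}.
\]
The series converges absolutely, so we may invert it term by term. Hence $\mu_t-\delta_0$ has the density
\[
\sum_{n\ge1}\binom{\epsilon m}{n}\frac{(\epsilon t)^ns^{n-1}}{(n-1)!}=mt\,{}_1F_1(1-\epsilon m;2;-\epsilon ts).\qedhere
\]
\end{proof}

\end{document}
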